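\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\polylog}{\operatorname{polylog}}
\renewcommand{\phi}{\varphi}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Fast k-means++ Without Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-means++ algorithm of Arthur and Vassilvitskii [SODA 2007] draws $k$ centers from $n$ points in $\R^d$, and every draw depends on all previous ones. It therefore takes $\Theta(nkd)$ time and $k$ passes over the data. Its known accelerations either change the sampling probabilities or have costs that depend on how well the data cluster.

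We show that neither compromise is necessary. The \emph{exact} output distribution of $k$-means++ can be sampled in $\tilde O(nd+k^2d)$ time, and under SETH the quadratic dependence on $k$ cannot be avoided. It can also be sampled in one pass with $O(k+\log n)$ stored points, in one round of communication, and in parallel depth polylogarithmic in the input size and the aspect ratio. The reason is that, once the randomness is fixed, a simple pairwise test rules out all but about $O(k)$ points as centers.
\end{abstract}

\section{Introduction}

An instance of the $k$-means problem consists of a multiset $X\subseteq\R^d$ of $n$ points and an integer $k$. For a set $C$ of centers, let $\phi(x,C)=\dist(x,C)^2$ and $\phi(Y,C)=\sum_{x\in Y}\phi(x,C)$. The task is to choose $k$ centers that minimize $\phi(X,C)$.

The problem is APX-hard \cite{ACKS15}, and a recent algorithm approximates it within a factor of $3+\ln 2+\varepsilon$ \cite{ACC26}. In practice, the standard way to choose initial centers is $k$-means++ \cite{AV07}, shown in Algorithm~\ref{alg:kmpp}. The quality of its output is by now well understood. Its worst-case expected approximation ratio is known exactly and equals $2\ln k+\Theta(1)$ \cite{Red26}. Better guarantees hold with extra centers \cite{MRS20,KN26} or with a random $k$ \cite{Roz26}.

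\begin{algorithm}[h]
\caption{$k$-means++}\label{alg:kmpp}
\begin{algorithmic}[1]
\State Draw $c_1$ uniformly from $X$.
\For{$i=1,\dots,k-1$}
\State With $C_i=\{c_1,\dots,c_i\}$, draw $c_{i+1}=x$ with probability $\phi(x,C_i)/\phi(X,C_i)$.
\EndFor
\State \Return $(c_1,\dots,c_k)$
\end{algorithmic}
\end{algorithm}

The cost of running it is less well understood. Each iteration scans the whole input and cannot begin before the previous one ends. The usual remedy is to sample from a different distribution, as in $k$-means$\|$ \cite{BMV12}, in Markov chain seeding \cite{BLHK16}, and in seeding with approximate nearest neighbors \cite{CLN20}. The guarantees then have to be proved again, which can be delicate. Even for a multiplicative error of $1\pm\varepsilon$ in the probabilities, the first analysis gave only $O(\log^2k)$ \cite{BERS20}. Grunau, \"Oz\"udo\u{g}ru, and Rozho\v{n} \cite{GOR23} recovered $O(\log k)$, and Shah \cite{Sha26} reduced the loss to a factor of $1+O(\varepsilon)$.

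These results bound the price of noise. Is the noise needed in the first place? We show that it is not needed to save passes or parallel time, and that it is needed to save sequential time only when $k$ exceeds roughly $\sqrt n$.

Throughout, $k\ge2$ and $X$ occupies at least $k$ distinct locations. We write $\Delta$ for the ratio of the largest to the smallest nonzero distance in $X$. Our algorithms return the centers, and not the assignment of points to them. We count arithmetic operations on real numbers, including floors, square roots, and exponential and Gaussian samples, and we do not study rounding errors.

\begin{theorem}\label{thm:main}
A sequence with exactly the distribution of Algorithm~\ref{alg:kmpp} can be generated in each of the following ways.
\begin{enumerate}
\item In expected time $O((nd+k^2d)\log^4n)$.
\item In one pass over $X$, given in any fixed order, storing $O(k+\log n)$ points and real numbers. If $X$ is split among machines, it suffices that each sends one message of this size to a coordinator. This holds in every metric space.
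\item On a PRAM, with depth $\polylog(nd\Delta)$ and work $(nd+k^2d)\polylog(n\Delta)$.
\end{enumerate}
In items 2 and 3 the resource bounds hold with probability $1-O(1/n)$. The output distribution is exact in all three.
\end{theorem}

Every theorem about the output of $k$-means++ therefore applies to these algorithms unchanged. The memory bound is optimal for $k\ge\log n$, since the output has $k$ points. The term $nd$ is the size of the input, and the next theorem explains the term $k^2$.

\begin{theorem}\label{thm:lower}
Assume the randomized Strong Exponential Time Hypothesis (SETH), and let $\gamma>0$. No word-RAM algorithm with expected running time $O(n^{2-\gamma})$ samples the set of centers of Algorithm~\ref{alg:kmpp} to within total variation distance $1/\log^5n$. This holds even for points in $\{-1,0,1\}^d$ with $d=O(\log^2n)$ and $k\ge n/\polylog n$.
\end{theorem}

\begin{remark}
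We do not know whether the dependence on $\Delta$ can be removed from item 3. Our method also does not cover greedy $k$-means++ \cite{GORT23}, which compares the total costs of several possible centers in each step.
\end{remark}

\paragraph{Related Work}
Two earlier results are closest to ours. Makarychev, Reddy, and Shan \cite{MRS20} described $k$-means++ as a race of exponential clocks, which is our starting point. They used it to sample the exact distribution in a number of rounds that grows with $\log\beta$, where $\beta$ is the ratio of the optimal costs with one center and with $k$ centers. Their total work remains $\Omega(nk)$. Shah, Agrawal, and Jaiswal \cite{SAJ25} use rejection sampling to obtain time about $nd+\beta k^2d$; see also \cite{SAJ26}. The ratio $\beta$ is unbounded in general. Near-linear time was known for $d=1$ \cite{CHH23}. For general inputs we know of no earlier exact sampler that runs in time $(nk)^{1-\Omega(1)}$, or in one pass with memory near-linear in $k$.

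If only a good approximation ratio is wanted, coresets \cite{DSS24} and streaming variants \cite{AJM09} already provide it, with a different output distribution. One-pass simulation of adaptive sampling for \emph{subspaces} is studied in \cite{MRWZ20}. Our pairwise test has the form of the exponential-shift rule of \cite{MPX13}. Section~\ref{sec:analysis} borrows from the facility location arguments of \cite{MP03,BCIS05}, and our parallel algorithm follows the approach of \cite{BFS12} to greedy independent sets.

\section{Reduction to an Exponential Race}\label{sec:race}

This section and the next use only the triangle inequality. Each $x\in X$ receives a \emph{clock} $E_x$, and the clocks are independent exponential variables of mean one. We ignore ties, which have probability zero.

\begin{definition}[Race]
Let $\emptyset\ne Z\subseteq X$. In the \emph{race on $Z$}, the point with the smallest clock $E_*$ becomes a center at time $0$. Let $C(t)$ be the set of centers at time $t$. The \emph{load} of $x\in Z$ is
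\[
a_x(t)=E_*+\int_0^t\phi(x,C(s))\,ds,
\]
and $x$ becomes a center when its load reaches $E_x$. We write $\tau$ for the time at which the $k$-th center appears in the race on $X$.
\end{definition}

The load of a center stops growing, so
\begin{equation}\label{eq:load}
a_x(t)\le E_x\qquad\text{for all $x$ and $t$.}
\end{equation}
The first $k$ centers of the race on $Z$ can be computed with $O(k|Z|)$ distance evaluations, by updating all loads and distances after each new center.

\begin{lemma}[cf.\ \cite{MRS20}]\label{lem:race}
The first $k$ centers of the race on $X$ are distributed as the output of Algorithm~\ref{alg:kmpp}. Given the history up to time $t$, the residuals $E_x-a_x(t)$ of the non-centers are independent exponential variables of mean one.
\end{lemma}

\begin{proof}
The first center is uniform. The history determines all loads, and about the clock of a non-center it reveals only that it exceeds the load. Memorylessness gives the second claim. The next center minimizes its residual divided by $\phi(x,C(t))$, so it equals $x$ with probability proportional to $\phi(x,C(t))$.
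\end{proof}

The following test identifies points that cannot win the race, without running it.

\begin{definition}[Candidates]
For $T\in[0,\infty]$, we say that $y$ \emph{$T$-dominates} $x$ if
\[
\sqrt{E_x}>\sqrt{E_y}+\sqrt T\cdot\dist(x,y),
\]
where $\infty\cdot0=0$. For $Y\subseteq X$, the set $K_T(Y)$ of \emph{candidates} consists of the points of $Y$ that no point of $Y$ $T$-dominates.
\end{definition}

The set $K_T(Y)$ grows with $T$. The set $K_\infty(Y)$ contains one point from each location of $Y$.

\begin{lemma}\label{lem:contain}
Let $T<\infty$. In the race on $X$, every center chosen by time $T$ lies in $K_T(X)$. Consequently, if $K_T(X)\subseteq Z\subseteq X$, the races on $Z$ and on $X$ choose the same centers at the same times during $[0,T]$.
\end{lemma}

\begin{proof}
The number $\sqrt{a_x(t)}$ is the norm of the vector $\bigl(\sqrt{E_*},\ s\mapsto\dist(x,C(s))\bigr)$ in $\R\oplus L^2[0,t]$. Since $|\dist(x,C(s))-\dist(y,C(s))|\le\dist(x,y)$, the vectors of $x$ and $y$ are at distance at most $\sqrt t\,\dist(x,y)$. Suppose that $x$ becomes a center at time $t\le T$. By \eqref{eq:load}, every $y\in X$ satisfies
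\[
\sqrt{E_x}=\sqrt{a_x(t)}\le\sqrt{a_y(t)}+\sqrt t\,\dist(x,y)\le\sqrt{E_y}+\sqrt T\,\dist(x,y).
\]
Hence $x\in K_T(X)$.

In particular, both races start with the same center. While they agree, the points of $Z$ have the same loads in both. No point outside $Z$ reaches its clock by time $T$, so they continue to agree.
\end{proof}

It is thus enough to run the race on $K_T(X)$ for any $T\ge\tau$. Our main lemma says that this set is small. Let $\OPT(Y)$ be the minimum of $\phi(Y,C)$ over sets $C\subseteq Y$ of at most $k-1$ centers. Write $\OPT=\OPT(X)$, which is positive.

\begin{lemma}\label{lem:main}
Let $z\ge0$ and $T_z=8(k+z)/\OPT$. Each of the statements $\tau\le T_z$ and $|K_{T_z}(X)|=O(k+z)$ holds with probability at least $1-e^{-z}$.
\end{lemma}

We prove Lemma~\ref{lem:main} in Section~\ref{sec:analysis} and derive Theorem~\ref{thm:main} in Section~\ref{sec:algorithms}.

\section{Analysis of the Race}\label{sec:analysis}

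The idea behind the count of candidates is as follows. In a cluster $A$ of an optimal solution, some point near the middle has a clock of order $1/|A|$. It dominates every $x\in A$ whose clock is much larger than $1/|A|+Tr^2$, where $r$ is the distance between the two. Summing over $x$ leaves $O(k+T\cdot\OPT)$ points.

To make this precise, fix $k-1$ centers attaining $\OPT$ and the induced partition of $X$. For a cluster $A$ with center $\mu$, define its \emph{core} $A^\circ$ and the smallest clock in the core by
\[
\rho_A=\sqrt{2\phi(A,\{\mu\})/|A|},\qquad A^\circ=\{x\in A:\dist(x,\mu)\le\rho_A\},\qquad M_A=\min_{y\in A^\circ}E_y .
\]
Markov's inequality gives $|A^\circ|\ge|A|/2$. For $x\in A$, let $r_x=\dist(x,\mu)+\rho_A+\sqrt{\OPT/n}$. All of $A^\circ$ is within distance $r_x$ of $x$, and
\begin{equation}\label{eq:radii}
\sqrt{\OPT/n}\le r_x\le4\sqrt{\OPT},\qquad\sum_{x\in X}r_x^2\le3(1+2+1)\OPT=12\,\OPT .
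\end{equation}

\begin{lemma}\label{lem:count}
For $\lambda\ge0$, let $N_\lambda$ be the number of points $x$ with $E_x\le2M_A+\lambda r_x^2$, where $A$ is the cluster of $x$. For every $z\ge0$,
\[
\P\bigl[N_\lambda\ge9(k+z)+14\lambda\,\OPT\bigr]\le e^{-z}.
\]
Moreover, $|K_T(X)|\le N_{2T}$ for every $T<\infty$.
\end{lemma}

\begin{proof}
Let $N_A$ be the contribution of $A$ to $N_\lambda$. Condition on $M_A$ and on the point of $A^\circ$ that attains it. The other clocks in $A$ are independent, and each is either an exponential variable or $M_A$ plus an exponential variable. So each other point $x$ is counted with probability at most $2M_A+\lambda r_x^2$, and
\[
\E\bigl[(9/8)^{N_A}\mid M_A\bigr]\le\frac98\exp\Bigl(\frac{|A|M_A}4+\frac\lambda8\sum_{x\in A}r_x^2\Bigr).
\]
The variable $|A^\circ|M_A$ is exponential of mean one, so $\E[e^{|A|M_A/4}]\le\E[e^{|A^\circ|M_A/2}]=2$. Different clusters are independent, and \eqref{eq:radii} yields
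\[
\E\bigl[(9/8)^{N_\lambda}\bigr]\le(9/4)^ke^{1.5\lambda\OPT}.
\]
The tail bound follows from Markov's inequality, as $\ln(9/8)>1/9$ and $\ln(9/4)<1$.

Finally, a candidate $x\in A$ is not dominated by the point attaining $M_A$. Hence $\sqrt{E_x}\le\sqrt{M_A}+\sqrt T\,r_x$, which implies $E_x\le2M_A+2Tr_x^2$.
\end{proof}

Next we bound $\tau$. We use a certificate that can be found by looking at only a part of the input, since this is what the one-pass algorithm needs.

\begin{definition}[Safe times]
Let $0<T<\infty$ and $Y\subseteq X$. The \emph{$T$-sweep} of $Y$ starts with $F=\emptyset$ and visits the points of $Y$ in increasing order of clocks. It adds $x$ to $F$ if $\sqrt T\,\dist(x,F)>2\sqrt{E_x}$, where $\dist(x,\emptyset)=\infty$. We call $T$ \emph{safe for $Y$} if $|F|\ge k$ at the end.
\end{definition}

\begin{lemma}\label{lem:safe}
Let $0<T<\infty$ and $Y\subseteq X$.
\begin{enumerate}
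\item If $T$ is safe for $Y$, then $\tau\le T$.
\item If $K_T(Y)\subseteq Z\subseteq Y$, then $T$ is safe for $Z$ if and only if it is safe for $Y$.
\item For fixed $T$ and $Y$, the probability that $T$ is not safe for $Y$ is at most $2^ke^{-T\cdot\OPT(Y)/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, consider the closed balls of radius $\sqrt{E_y/T}$ around the points $y\in F$. They are disjoint, because the sweep visits points in order of increasing radius. In the race on $X$, \eqref{eq:load} gives $T\phi(y,C(T))\le a_y(T)\le E_y$. So each of these balls contains a center at time $T$.

For the second item, it suffices to show that the sweep of $Y$ never adds a dominated point. If $y$ $T$-dominates $x$, then $y$ is visited first, and from then on $\sqrt T\,\dist(y,F)\le2\sqrt{E_y}$. Thus $\sqrt T\,\dist(x,F)\le\sqrt T\,\dist(x,y)+2\sqrt{E_y}\le2\sqrt{E_x}$.

For the third item, let $F_s$ be the set of added points with clock at most $s$. Call $x\in Y$ \emph{eligible} at $s$ if $4s<T\phi(x,F_s)$. Eligibility is never regained once lost, and a point is added exactly when $s$ reaches its clock while it is eligible. By memorylessness, additions occur at a rate $e(s)$ equal to the number of eligible points. After the time change $u=\int_0^se$, they form an initial segment of a Poisson process of rate one.

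Each $x$ is eligible for all $s<T\phi(x,F)/4$, where $F$ is the final set. If $|F|<k$, we therefore have
\[
\int_0^\infty e(s)\,ds\ge T\phi(Y,F)/4\ge T\cdot\OPT(Y)/4=:\nu .
\]
In that case the Poisson process has $Q<k$ points in $[0,\nu]$. This has probability at most $2^k\,\E[2^{-Q}]=2^ke^{-\nu/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
By Lemma~\ref{lem:safe}, $\P[\tau>T_z]\le2^ke^{-(k+z)}\le e^{-z}$. The bound on $|K_{T_z}(X)|$ is Lemma~\ref{lem:count} with $\lambda=2T_z$.
\end{proof}

\section{Implementations of the Race}\label{sec:algorithms}

We now prove the three items of Theorem~\ref{thm:main} in order. We set $z=5\ln n$ throughout.

\paragraph{Sequential Time}
Testing all pairs for domination is too slow. Instead, we test each $x$ against a short list $W(x)\subseteq X$ of \emph{witnesses}. Let
\[
\kappa(x)=\max_{y\in W(x)}\frac{\max(\sqrt{E_x}-\sqrt{E_y},\,0)^2}{\dist(x,y)^2},
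\]
with $0/0=0$ and $a/0=\infty$ for $a>0$. For finite $T$, we have $\kappa(x)\le T$ exactly when no witness $T$-dominates $x$. So, whatever the lists are,
\begin{equation}\label{eq:kappa}
K_T(X)\subseteq\{x:\kappa(x)\le T\}.
\end{equation}

\begin{algorithm}[h]
\caption{Exact $k$-means++ from witnesses}\label{alg:fast}
\begin{algorithmic}[1]
\State Draw the clocks, and compute the witnesses and the values $\kappa(x)$.
\State Sort the values as $\kappa_1\le\dots\le\kappa_n$, and put $\kappa_j=\infty$ for $j>n$.
\For{$m=k,2k,4k,\dots$}
\State Let $Z$ consist of the first $\min(m,n)$ points in this order. Run the race on $Z$ for up to $k$ centers.
\If{the $k$-th center appears at a time less than $\kappa_{m+1}$} \Return the $k$ centers
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

By \eqref{eq:kappa} and Lemma~\ref{lem:contain}, the races on $Z$ and on $X$ agree at all times less than $\kappa_{m+1}$. Hence Algorithm~\ref{alg:fast} always returns the first $k$ centers of the race on $X$. It stops at the latest when $m\ge|\{x:\kappa(x)\le\tau\}|$. The witnesses affect only the running time, and we find good ones with the shifted grids of \cite{Cha98}.

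\begin{lemma}\label{lem:witness}
In time $O(nd\log^2n+n\log^4n)$ we can compute lists $W(x)$ of length $O(\log^2n)$ such that the following holds with probability $1-O(n^{-3})$, for some $\alpha=O(\log^{3/2}n)$. For every cluster $A$ and every $x\in A$, some $y\in W(x)$ has $E_y\le M_A$ and $\dist(x,y)\le\alpha r_x$.
\end{lemma}

\begin{proof}
Let $q=\lceil5\log_2n\rceil$ and $b=4\sqrt{\ln n}$. Draw independent standard Gaussian vectors $g_1,\dots,g_q$, and put $\Pi x=(\langle g_i,x\rangle)_{i\le q}$. A standard Gaussian variable $g$ satisfies $\P[|g|<1/2]<1/2$, $\P[|g|>b]\le2n^{-8}$, and $\P[|g|<n^{-5}]\le n^{-5}$. So, with probability $1-O(n^{-3})$, all $x,y\in X$ satisfy
\[
\tfrac12\|x-y\|\le\|\Pi x-\Pi y\|_\infty\le b\|x-y\|\qquad\text{and}\qquad|\langle g_1,x-y\rangle|\ge n^{-5}\|x-y\|.
\]
We assume this from now on.

We first estimate $\OPT$. Sort the numbers $\langle g_1,x\rangle$, and let $G$ be the $(k-1)$-th largest gap between consecutive ones. There are $k$ points at pairwise distance at least $G/b$, and two of them share a center, so $\OPT\ge G^2/(2b^2)$. Cutting at the $k-2$ largest gaps produces $k-1$ groups of diameter at most $n^6G$, so $\OPT\le n^{13}G^2$. Let $\mathcal R$ be the set of numbers $2^jG$ for integers $|j|\le10\log_2n+10$. By \eqref{eq:radii}, for every $x$ some $r\in\mathcal R$ satisfies $r_x\le r\le2r_x$.

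For each $r\in\mathcal R$ and $i\in\{0,\dots,q\}$, take the cubic grid in $\R^q$ of side $3br(q+1)$, shifted by $3bri$ in every coordinate. Add to $W(x)$ the point of smallest clock among the points of $X$ that $\Pi$ maps to the same cell as $x$. There are $O(\log^2n)$ grids, and grouping the points by cell takes $O(qn\log n)$ time for each. Computing $\Pi$ and the distances to all witnesses takes $O(nd\log^2n)$ time.

Now fix $x\in A$ and $r\in\mathcal R$ with $r_x\le r\le2r_x$. The image of $A^\circ\cup\{x\}$ lies in a cube of side $2br$. In each of the $q$ coordinates, at most one of the $q+1$ shifted grids has a hyperplane that meets this cube. So one of the grids has the whole cube inside a cell. The witness $y$ from that cell has $E_y\le M_A$ and $\|x-y\|\le6br(q+1)\le12b(q+1)r_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 1]
Suppose that the conclusion of Lemma~\ref{lem:witness} holds. If $\kappa(x)\le T_z$, then $\sqrt{E_x}\le\sqrt{M_A}+\sqrt{T_z}\,\alpha r_x$. So there are at most $N_\lambda$ such points, where $\lambda=2\alpha^2T_z$. By Lemmas~\ref{lem:main} and~\ref{lem:count}, with probability $1-O(n^{-3})$ the algorithm stops with
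\begin{equation}\label{eq:m}
m=O((k+\log n)\log^3n).
\end{equation}
The loop takes $O(mkd)$ time in total for the final value of $m$. It never takes more than $O(nkd)$, so the remaining event contributes a negligible amount to the expectation.
\end{proof}

\paragraph{One Pass}
By the triangle inequality, $T$-domination is a strict partial order. Every non-candidate in $Y$ is therefore dominated by a candidate, which gives
\begin{equation}\label{eq:merge}
K_T(Y)\subseteq Z\subseteq Y\quad\Longrightarrow\quad K_T(Z)=K_T(Y).
\end{equation}

A \emph{summary} of $Y$ is a pair $(T,K_T(Y))$, stored together with the clocks of the candidates, in which $T$ is either $\infty$ or a power of two that is safe for some subset of $Y$. A single point $x$ has the summary $(\infty,\{x\})$. We merge summaries $(T_j,S_j)$ of disjoint sets $Y_j$ into a summary of $Y=\bigcup_jY_j$ as follows.
\begin{enumerate}
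\item Put $T=\min_jT_j$ and $Z=\bigcup_jS_j$.
\item If $T=\infty$ and $Z$ occupies at least $k$ locations, replace $T$ by a power of two that is safe for $Z$. Every sufficiently large power is safe.
\item While $T$ is finite and $T/2$ is safe for $Z$, halve $T$. This ends, since $k\ge2$ and so very small times are not safe.
\item Return $(T,K_T(Z))$.
\end{enumerate}
A candidate of $Y$ is a candidate of its own part $Y_j$, and $T$ never increases. So $K_T(Y)\subseteq Z$ throughout, and by \eqref{eq:merge} the result is a summary of $Y$.

\begin{lemma}\label{lem:summary}
For every fixed $Y\subseteq X$, with probability at least $1-3e^{-z}$, any summary of $Y$ returned by a merge has $O(k+z)$ points.
\end{lemma}

\begin{proof}
If $Y$ occupies fewer than $k$ locations, the summary has fewer than $k$ points. Otherwise, the returned $T$ is finite, and $T/2$ is not safe for $Y$ by Lemma~\ref{lem:safe}(2). Let $T^*=8(k+z)/\OPT(Y)$. By Lemma~\ref{lem:safe}(3), the probability that some power of two that is at least $T^*$ fails to be safe for $Y$ is at most
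\[
\sum_{j\ge0}2^ke^{-2^j(k+z)}\le2e^{-z}.
\]
If none fails, then $T<2T^*$. Lemma~\ref{lem:count}, applied to the instance $Y$, gives $|K_{2T^*}(Y)|=O(k+z)$ with probability at least $1-e^{-z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 2]
When a point arrives, draw its clock and merge it into the current summary. The memory bound follows from Lemma~\ref{lem:summary} and a union bound over the $n$ prefixes. The final summary $(T,K_T(X))$ has finite $T$, and $\tau\le T$ by Lemma~\ref{lem:safe}(1). By Lemma~\ref{lem:contain}, the race on $K_T(X)$ yields the first $k$ centers of the race on $X$. In the distributed setting, each machine sends the summary of its part, and the coordinator merges them.
\end{proof}

Merging along a tree also gives an algorithm with $O(1/\varepsilon)$ rounds on machines that hold $n^\varepsilon$ points each, for any fixed $\varepsilon>0$ and $k\le n^{\varepsilon/2}$.

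\paragraph{Parallel Depth}
Outside its loop, Algorithm~\ref{alg:fast} uses only inner products, sorting, and minima, all of which have polylogarithmic depth. To parallelize the race, we cut time into short windows, in each of which a point depends on only a few others. The following lemma controls these dependencies.

\begin{lemma}\label{lem:ball}
Fix $B\subseteq X$. In the race on $X$, with probability at least $1-e^{-z}$, we have $t\,\phi(B,C(t))<z$ at every time $t$ at which $B$ contains no center.
\end{lemma}

\begin{proof}
We may assume that the first center is outside $B$, and we condition on all clocks outside $B$. Until a point of $B$ is chosen, the race agrees with the race on $X\setminus B$, which is now deterministic. Let $t^*$ be the first time at which $\int_0^{t^*}\phi(B,C(s))\,ds=z$ along the latter race. Costs only decrease, so the inequality can fail only if $t^*$ exists and $B$ has no center at time $t^*$. This requires $E_y-E_*>\int_0^{t^*}\phi(y,C(s))\,ds$ for all $y\in B$, which has probability $e^{-z}$.
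\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, item 3]
Let $h$ be the largest distance from the first center to a point of $X$. Put $t_0=0$, $t_1=1/(4nh^2)$, and $t_{i+1}=(1+\frac1{4z})t_i$ for $i\ge1$. In each iteration of the loop, we compute all distances within $Z$. We then process the windows $(t_i,t_{i+1}]$ in order, until $k$ centers have appeared or $t_i\ge\kappa_{m+1}$. At the start of every processed window, the races on $Z$ and on $X$ agree. Since $\OPT$ is at least the square of the smallest nonzero distance, only $O(\log n\log(n\Delta))$ windows start before $T_z$.

Consider one window, and let $C=C(t_i)$. Call a non-center $x$ \emph{active} if
\[
E_x-a_x(t_i)\le(t_{i+1}-t_i)\,\phi(x,C).
\]
Only active points can become centers in the window. Let $B_x=\{y\in X:\dist(x,y)<\dist(x,C)\}$. Draw an arc from each active $x$ to each active $y\in B_x$, and let $R_x$ be the set of points reachable from $x$.

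A new center can affect the load of an active point $y$ only if it is an out-neighbor of $y$. So the race within $R_x$ evolves independently of all other points during the window. For all active $x\in Z$ in parallel, we find the points reachable from $x$ within $Z$ and simulate the race on them sequentially. This tells us whether and when $x$ is chosen. We then update all loads and distances by sorting the new centers by time and taking prefix minima and sums. If every $R_x$ has at most $s$ points, the window takes depth $\mathrm{poly}(s,\log n)$ and work $m^2\,\mathrm{poly}(s,\log n)$.

It remains to bound $|R_x|$. We do so in the race on $X$, where these sets can only be larger. Each $B_x$ contains no center at time $t_i$, and is one of the $n^2$ sets $\{y:\dist(x,y)<\dist(x,y')\}$ with $x,y'\in X$. By Lemma~\ref{lem:ball}, with probability $1-n^{-3}$ we have
\begin{equation}\label{eq:sparse}
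(t_{i+1}-t_i)\,\phi(B_x,C(t_i))\le1/4
\end{equation}
for all $x$ and all $i\ge1$. For $i=0$ this holds by the choice of $t_1$.

Condition on a history up to $t_i$ in which \eqref{eq:sparse} holds for all $x$. By Lemma~\ref{lem:race}, the non-centers are active independently, and the expected number of active points in each $B_y$ is at most $1/4$. Explore $R_x$ one set $B_y$ at a time. The number $J$ of new active points found in one step satisfies $\E[2^J]\le e^{1/4}$, given the earlier steps. If $|R_x|>s$, then the first $s$ steps find at least $s$ new points, which has probability at most $(e^{1/4}/2)^s$. A union bound over the points and the windows before $T_z$ allows $s=O(\log(n\Delta))$. Together with $\tau\le T_z$ and \eqref{eq:m}, this proves the stated bounds.
\end{proof}

\section{The Lower Bound}

In the Orthogonal Vectors problem, we are given sets $U,V\subseteq\{0,1\}^D$ of size $N$ and ask whether $\langle u,v\rangle=0$ for some $u\in U$ and $v\in V$. Randomized SETH implies that for $D=\lceil\log^2N\rceil$ and any $\gamma>0$, the problem has no bounded-error algorithm running in time $O(N^{2-\gamma})$ \cite{Wil05}. We construct an instance in which the probability that $u$ becomes a center reveals its distance to $V$.

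\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By padding, we may assume that $N$ is even and that $U$ contains an extra vector $u_0=0$, which does not count as a solution. Give each $u\in U$ a tag $\sigma_u\in\{-1,1\}^{12D}$ such that any two tags differ in at least $4D$ coordinates. Random tags have this property with probability $1-o(1)$. Let $X\subseteq\{-1,0,1\}^{15D}$ contain
\[
\text{one copy of }p_u=(u,\ \mathbf 1-u,\ 0,\ \sigma_u)\qquad\text{and}\qquad D^4\text{ copies of }q_v=(-v,\ 0,\ \mathbf 1-v,\ 0)
\]
for each $u\in U$ and $v\in V$. Put $k=3N/2$, and note that $n=N(D^4+1)$. We have
\[
\|p_u-q_v\|^2=14D+2\langle u,v\rangle\le16D,\qquad\|p_u-p_{u'}\|^2\ge16D\quad(u\ne u').
\]
Let $\lambda_u=\min_v\|p_u-q_v\|^2$. Then $\lambda_u=14D$ if $u$ is orthogonal to some $v$, and $\lambda_u\ge14D+2$ otherwise.

Consider the race on $X$. With probability $1-O(D^{-4})$, the first center is a copy of some $q_v$, and we condition on this. The variables $F_u=E_{p_u}-E_*$ are then independent exponentials of mean one. Distinct locations are at distance at least $1$, so each location $q_v$ holds a center by time $\eta=D^{-3}$, except with probability $e^{-D}$. Suppose that all of them do. Until $p_u$ is chosen, its load grows at a rate in $[\lambda_u,16D]$, and after time $\eta$ at rate exactly $\lambda_u$. So $p_u$ is chosen at a time in
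\[
[F_u/\lambda_u-\eta,\ F_u/\lambda_u].
\]

Define $\theta$ by $\sum_u(1-e^{-\lambda_u\theta})=N/2$, so that $\theta=\Theta(1/D)$. Moving $t$ from $\theta$ to $\theta\pm\eta$ changes the expected number of $u$ with $F_u/\lambda_u\le t$ by $\Omega(N/D^2)$. By Hoeffding's inequality, $|\tau-\theta|\le2\eta$ except with probability $e^{-\Omega(N/D^4)}$. Since $F_u/\lambda_u$ has density $O(D)$, we conclude that
\[
\P[p_u\text{ is among the first $k$ centers}]=1-e^{-\lambda_u\theta}\pm O(D^{-2}).
\]
This probability is within $O(D^{-2})$ of the probability for $u_0$ if $u$ has an orthogonal partner. Otherwise, it is larger by $\Omega(1/D)$.

A total variation error of $1/\log^5n$ changes these probabilities by $O(D^{-2})$. With $O(D^4\log N)$ independent runs of the sampler, we estimate all of them to within $O(D^{-2})$ with high probability, and thereby solve Orthogonal Vectors. The expected total time is $N^{2-\gamma}\polylog N$. Cutting the computation off at a constant multiple of this bound contradicts SETH.
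\end{proof}

\end{document}
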